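# Classical Preheating Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an unstable, oscillating scalar condensate in 3+1 dimensions evolves like a classical field with Gaussian initial data in the resonant modes. The proof is nonperturbative. It covers the saturation of the resonance and a subsequent interval whose length diverges at weak coupling. The error is a power of the coupling $\lambda$, uniformly in the volume, while the ultraviolet cutoff diverges as $\lambda^{-\gamma}$ with $\gamma<5/8$. For a single quartic field we also identify the weak-coupling limit of the nonlinear stage: it is a classical solution seeded in the infinite past by a monochromatic random wave.

**1.** After inflation, parametric resonance can transfer the energy of the inflaton to fluctuations much faster than ordinary decay [1]. The fluctuations soon become as large as the condensate. Most of what is known about the next stage comes from solving the classical field equation with random initial data, so it matters whether this procedure reproduces the quantum theory.

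Son [2] gave a diagrammatic argument that it does. He kept the fastest growing part of each loop order and identified the result with a Gaussian average of classical solutions. The argument does not bound the discarded terms and, as he pointed out, it stops once the corrections exceed the background. Related arguments and simulations appeared in [3]. Later work compared the method with large-$N$ approximations [4], and found that filling every mode with vacuum noise produces a spurious cutoff dependence [5].

The rigorous results have a narrower scope. Hepp's method gives the classical limit of the spatially cut off theory in 1+1 dimensions [6], recently to all orders [7]. These results hold below the Ehrenfest time, at which fluctuations become macroscopic. Wave packets have been followed up to that time for finitely many degrees of freedom [8]. We know of no published theorem that reaches the nonlinear stage for a field in 3+1 dimensions, or that does so uniformly in the volume with a diverging cutoff.

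In this paper we prove such a theorem, for any number of fields with a stable quartic potential. We first turn the quantum evolution into a random field that solves the classical equation with a small residual force. We then show that errors, measured in the mean, grow essentially at the Floquet rate, although energy estimates alone would give at least twice that rate.

Several tools are borrowed. Phase-space flows of the Husimi function go back to [9]. Splitting a field into a Gaussian part and a finite-energy shift follows [10]. We use the relative energy method of [11], and a coupling of quantum and classical evolutions in the spirit of [12]. Treating the initial stretching separately is an idea from [8].

**2.** Let $\phi$ have $n$ real components in a periodic box of side $L\ge1$. Let $V$ be a polynomial of degree four whose quartic part is positive away from the origin. After rescaling the field, the coupling appears only as Planck's constant $\hbar$. The model of [2] has $\hbar=\lambda/6$ and $V=\frac12m^2\phi^2+\frac14\phi^4$. Two-field models with a $\phi^2\chi^2$ interaction and quartic self-couplings are also included.

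We keep the modes $|k|\le\Lambda=\hbar^{-\gamma}$, with $0<\gamma<5/8$, and take

$$H=\int :\!\tfrac12\pi^2+\tfrac12|\nabla\phi|^2+V(\phi)\!:dx,\qquad i\hbar\,\partial_t\Psi=H\Psi. \tag{1}$$

Normal ordering refers to the free Hamiltonian $H_0$ with frequency $\omega=\sqrt{1-\Delta}$. The mass counterterm is of order $\hbar\Lambda^2$ and diverges when $\gamma>1/2$. We write $\ell=\log(1/\hbar)$.

Let $q(t)$ be a periodic or constant solution of $\ddot q+V'(q)=0$, with energy $E_0=\frac12\dot q^2+V(q)$. Let $\mathcal U_k(t,s)$ be the propagator of

$$\ddot f+\big(k^2+V''(q(t))\big)f=0$$

in the variables $(\omega_kf,\dot f)$, and let $\mu_k\ge0$ be its largest Floquet exponent. We assume $\mu=\max_k\mu_k>0$. The generator is antisymmetric up to $O(1/\omega_k)$, so the one-period matrices are uniformly bounded and $\mu_k\le C/\omega_k$. Putting these symplectic matrices in triangular form gives

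$$\|\mathcal U_k(t,s)\|\le C(1+|t-s|)^{2n}e^{\mu_k|t-s|}. \tag{2}$$

Let $\Psi_G$ be the free vacuum with a positive mass matrix $m_{\rm in}^2$, displaced to $(q(0),\dot q(0))$, and let $\mathcal N$ count its quanta. The initial state may be any normalized, translation-invariant Schwartz wave function such that, for some fixed $\delta>0$,

$$L^{-3}\langle H\rangle\le E_0+C\hbar^{1/2+\delta},\qquad L^{-3}\langle\mathcal N\rangle\le C\hbar^{2\delta}. \tag{3}$$

The state $\Psi_G$ qualifies, since its energy density is $E_0+O(\hbar\ell)$. In Section 3 we show that, for $\gamma<1/2$, so does the interacting ground state in an external source, which is the state used in [2].

Let $z$ be the centered Gaussian phase-space field given by the Wigner function of $\Psi_G$. Choose uniformly bounded real matrices $\Pi_k=\Pi_{-k}$, independent of $\hbar$ and vanishing for large $|k|$, such that

$$\|\mathcal U_k(t,0)(1-\Pi_k)\|\le Ce^{\mu_1t}\quad(t\ge0),\qquad 0\le\mu_1<\mu. \tag{4}$$

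The indicator of a large ball is one choice. The projection on the growing mode, as in [2], is another (see Section 5). Let $u$ solve the continuum equation

$$\ddot u-\Delta u+V'(u)=0,\qquad (u,\dot u)(0)=(q,\dot q)(0)+\Pi z. \tag{5}$$

This problem contains neither a cutoff nor a counterterm.

**Theorem.** *There is $\kappa>0$ such that, for small $\hbar$, all $L\ge1$ and*

$$0\le t\le \frac{\ell}{2\mu}+\ell^{1/100},$$

*every polynomial $F$ of degree at most four and all $f,f'\in C_c^\infty(\mathbb R^3)$ satisfy*

$$\big|\langle:\!F(\phi(x))\!:\rangle_t-E\,F(u(t,x))\big|\le C\hbar^\kappa, \tag{6}$$

$$\big|\langle e^{i\phi(f)+i\pi(f')}\rangle_t-E\,e^{iu(t)(f)+i\dot u(t)(f')}\big|\le C\hbar^\kappa. \tag{7}$$

*The constants are independent of $\hbar$, $L$ and $t$.*

The bounds therefore hold for every infinite-volume limit as well. In a large box the model of [2] becomes nonlinear at $t=\ell/2\mu+O(\log\ell)$, well inside this range.

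**3.** We begin with the quantum side. Decrease $\delta$ so that $\delta\le\min(\frac52-4\gamma,\frac1{16})$, and put

$$\eta=\hbar^{1/2+\delta},\quad t_0=\tau\ell,\quad M=\hbar^{-\tau},\quad N=\hbar^{-\theta},\quad \theta=\tau\min\Big(1,\frac{\mu-\mu_1}{3}\Big). \tag{8}$$

The exponents in the finitely many factors $M^C$ below do not depend on $\tau$. We fix $0<\tau<\gamma$ so small that each such factor is at most $\hbar^{-\delta}$.

The symbol $\mathbb E$ denotes expectation combined with a spatial average, and $\|f\|_p=(\mathbb E|f|^p)^{1/p}$. Let $S$ be convolution with $N^3s(Nx)$, where $s\ge0$ is an even Schwartz function of integral one whose Fourier transform is supported in the unit ball. Then $S$ contracts every $\|\cdot\|_p$, and

$$\|(1-S)f\|_p\le CN^{-1}\|\nabla f\|_p.$$

Let $S'$ be a smooth multiplier at the same scale, equal to one for $|k|\le2N$.

**Lemma 1.** *Let $a_1,\dots,a_d$ be canonical annihilation operators. In any state, the variables $Y_j=a_j+a_j^*$ can be coupled to independent standard Gaussians $G_j$ so that $E(Y_j-G_j)^2\le4\langle a_j^*a_j\rangle$ for every $j$.*

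*Proof.* Represent the state as a vector-valued function $\psi$ on Gaussian space, with $a_j=\partial_j$. Let $\rho_j$ be the Gaussian average of $|\psi|^2$ over the variables after the $j$th. The Schwarz inequality gives $\int(\partial_j\rho_j)^2/\rho_j\le4\langle a_j^*a_j\rangle$. The left side is the mean relative Fisher information of $Y_j$ conditioned on the preceding variables.

The inequalities of Talagrand and Gross [13] bound the squared Wasserstein distance to a standard Gaussian by twice the relative entropy, and the latter quantity by the relative Fisher information. Define $G_j$ by the monotone transport of this conditional law to the Gaussian. ∎

*A measurement of the low modes.* Write $\phi=\varphi+y$, where $\varphi$ contains the modes $|k|\le N$. Put $\nu=V''(q(t))$ for $t\le t_0$ and $\nu=1$ afterwards. Let the Gaussian wave function $g_t(\varphi)$ evolve with

$$H_\nu=\tfrac12\int\big(\pi_{\rm low}^2+|\nabla\varphi|^2+\varphi\cdot\nu\varphi\big)$$

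and equal the vacuum of $H_0$ at $t_0$. Thus $g_0$ is squeezed, in such a way that measurement noise is not amplified along with the signal.

For a function $A(X,\varphi,y)$ define

$$\mathcal T[A](X,P,y)=(2\pi\hbar)^{-d/2}\int e^{-iP\cdot\varphi/\hbar}A\;\overline{g_t(\varphi-X)}\,\Psi_t(\varphi,y)\,d\varphi, \tag{9}$$

where $d$ is the number of low coordinates. Then $|\mathcal T[1]|^2$ is a probability density for $(X,P,y)$. Its marginal $Q_t(X,P)$ is the Husimi function of the low modes.

Equivalently, $X=\varphi-\varphi_{\rm aux}$ and $P=\pi_{\rm low}+\pi_{\rm aux}$ are commuting observables of the field and an auxiliary system in the state $\bar g_t$. In particular, $\hat\phi=X+y$ has the law of $\phi-\zeta$, where $\zeta$ is an independent Gaussian field. By (2), the noise in $(X,P)$ has size at most $M^C\sqrt\hbar$. For $t>t_0$ we have $\|\zeta\|_2\le C\sqrt\hbar N$.

At each time, Lemma 1 gives $y=\xi+Y$, where $\xi$ has the vacuum law of the high modes and

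$$\tfrac12\|\omega Y\|_2^2\le L^{-3}\langle H_0^{\rm high}\rangle. \tag{10}$$

Set $Z=X+Y$ and $\tilde Z=Z-q$, and define

$$\sigma^2=\mathbb E\big[|P-\dot q|^2+|\nabla\tilde Z|^2+|\tilde Z|^2+|\tilde Z|^4\big],\qquad \epsilon=N^{-1}\sigma^2+M^C\eta. \tag{11}$$

**Lemma 2.** *Let $R_F={:\!F(\hat\phi)\!:}-F(Z)$, with ordering relative to any covariance within $M^C\hbar$ of that of $\xi$. Then*

$$\begin{aligned}|\mathbb ER_F|&\le\epsilon&&(\deg F\le4),\\ \|SR_F\|_1&\le\epsilon&&(\deg F\le3),\\ \|S'R_F\|_2&\le M^C\sqrt\hbar\,(1+\sigma)&&(\deg F\le2).\end{aligned} \tag{12}$$

*Proof.* Changing the covariance adds to $F$ a polynomial of degree lower by two, with coefficients $O(M^C\hbar)$. This is harmless, so we use the covariance of $\xi$. Then

$$R_F=\sum_{j\ge1}\frac1{j!}F^{(j)}(Z):\!\xi^j\!:.$$

For $p<3$ and $R\ge1$ we have $L^{-3}\sum_{|k|\le R}\omega_k^{-p}\le CR^{3-p}$. The Schwarz inequality therefore bounds the spectral densities of $:\!\xi^2\!:$ and $:\!\xi^3\!:$ by $C\hbar^2\Lambda$ and $C\hbar^3\Lambda^3$. After applying $S$ or $S'$, both fields have norm at most $M^C\eta$. Also $S\xi=0$ and $\mathbb E:\!\xi^j\!:\,=0$. This disposes of the constant parts $F^{(j)}(q)$ in the first two estimates.

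Next write $:\!\xi^j\!:\,=\Theta_j^0+\operatorname{div}\Theta_j$, with $\Theta_j^0=\omega^{-2}:\!\xi^j\!:$ and $\Theta_j=-\nabla\Theta_j^0$. Moments of Gaussian polynomials of fixed degree are comparable, so

$$\|(\Theta_2,\Theta_2^0)\|_4\le C\hbar\Lambda,\qquad \|(\Theta_3,\Theta_3^0)\|_4\le C\hbar^{3/2}\Lambda^2.$$

The Gaussian field $\Theta_1$ has variance $O(\hbar\ell)$. Truncate it at $\sqrt\hbar\,\ell^2$ and move the divergence of the excess into $\Theta_1^0$. The excess is nonzero at a given point with probability at most $Ce^{-c\ell^3}$, so now

$$\|\Theta_1\|_\infty+\|\Theta_1^0\|_4\le C\sqrt\hbar\,\ell^2.$$

All these bounds are at most $C\eta^{1/2}$. The bound on $\Theta_3$ is where $\gamma<5/8$ is needed.

Put $F_j=F^{(j)}(Z)-F^{(j)}(q)$. Hölder's inequality bounds $\|F_j\|_{4/3}$, $\|\nabla F_1\|_1$, $\|\nabla F_2\|_{4/3}$ and $\|\nabla F_3\|_{4/3}$ by $C(\sigma+\sigma^2)$. In the identity

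$$F_j:\!\xi^j\!:\,=\operatorname{div}(F_j\Theta_j)-\nabla F_j\cdot\Theta_j+F_j\Theta_j^0, \tag{13}$$

the divergence costs at most $CN$ under $S$. Hence $\|S(F_j:\!\xi^j\!:)\|_1\le CN\eta^{1/2}(\sigma+\sigma^2)$, which gives the first two estimates. The third follows from (13) with $F'(Z)$ in place of $F_1$, since $F'$ is then affine. ∎

*Energy.* The expectation $\langle:\!F(\phi)\!:\rangle$ equals $\mathbb E:\!F(\hat\phi)\!:$ if the ordering covariance is increased by that of $\zeta$. Thus

$$\langle:\!F(\phi)\!:\rangle=\mathbb EF(Z)+O(\epsilon).$$

The low modes contribute $\frac12\|P\|_2^2+\frac12\|\omega X\|_2^2+O(M^C\hbar)$ to $L^{-3}\langle H_0\rangle$. Energy conservation, (3) and (10) now give

$$\mathbb E\big[\tfrac12|P|^2+\tfrac12|\nabla Z|^2+V(Z)\big]\le E_0+C\epsilon. \tag{14}$$

The left side is at least $c\sigma^2-C$. Hence $\sigma\le C$ and $L^{-3}\langle H_0\rangle\le C$ at all times.

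*Trajectories.* The wave function remains a Schwartz function, because (1) has finitely many variables and a confining polynomial potential. Split $H$ into $H_\nu$, an operator acting only on $y$, and the potential

$$U=\int\big(:\!V(\varphi+y)\!:-\tfrac12\varphi\cdot\nu\varphi\big).$$

The second part does not affect $Q$. The first transports both Wigner functions whose convolution is $Q$ by the same linear flow. The third inserts $-\frac i\hbar[U(\varphi,y)-U(\varphi',y)]$ in the double integral defining $Q$, and the factor $-\frac i\hbar(\varphi-\varphi')$ is a $P$-gradient. We obtain the exact equation

$$\partial_tQ+\nabla_X\cdot(PQ)+\nabla_P\cdot\big[(\Delta X-\nu X)Q-j\big]=0. \tag{15}$$

Here $j$ is the same double integral with the low-mode projection of

$$\int_0^1\big[:\!V'(\hat\phi+\zeta_s)\!:-\nu(X+\zeta_s)\big]ds$$

inserted, where $\zeta_s=s\zeta+(1-s)\zeta'$, $\zeta=\varphi-X$ and $\zeta'=\varphi'-X$.

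We use the superposition principle [14]. It says that if a weakly continuous family of probability measures $Q_t$ solves a continuity equation whose velocity is integrable against $Q_t\,dt$, then there is a random absolutely continuous integral curve with law $Q_t$ at each time. The hypothesis holds here because $Q$ is analytic, hence positive almost everywhere, and the current is integrable. So there is a process $(X,P)(t)$ with

$$\dot X=P,\qquad \dot P=\Delta X-\nu X-j/Q.$$

At each time we adjoin $y$ according to its conditional law.

Put $v=SX=SZ$ and $r=\ddot v-\Delta v+V'(v)$. We claim that

$$\|r\|_1\le C\epsilon+C\sqrt\hbar\,N\,\mathbf 1_{t>t_0}. \tag{16}$$

To see this, expand the insertion in $\zeta$ and $\zeta'$. The zeroth-order term contributes to $r$ the conditional expectation, given $(X,P)$, of

$$V'(SZ)-SV'(Z)-SR_{V'}.$$

The terms constant and linear in $\tilde Z$ cancel between the first two pieces. For a monomial of degree $p=2,3$,

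$$\|(S\tilde Z)^p-S\tilde Z^p\|_1\le\|(S\tilde Z)^p-\tilde Z^p\|_1+\|(1-S)\tilde Z^p\|_1\le CN^{-1}\sigma^2.$$

Lemma 2 bounds the third piece.

A higher term $A(\hat\phi)B(\zeta)B'(\zeta')$, evaluated at one point, contributes $\int\mathcal T[AB]\,\overline{\mathcal T[B']}\,dy$ to $j$. The factor $A$ may be placed on either side. By the Schwarz and Plancherel inequalities, the integral of its modulus over $(X,P)$ is at most $(E|AB|^2\,E|B'|^2)^{1/2}$.

In the linear term, $A$ may be replaced by $S'A$ because $S$ is applied afterwards. This term is therefore bounded by

$$C\|S'(:\!V''(\hat\phi)\!:-\nu)\|_2\,\|\zeta\|_2\le C\big(\sigma+M^C\sqrt\hbar+|V''(q)-\nu|\big)\|\zeta\|_2.$$

The remaining terms are at most

$$C(1+\|\hat\phi\|_4)\|\zeta\|_4^2+C\|\zeta\|_6^3\le M^C\hbar(1+\sqrt\hbar\Lambda)\le M^C\eta.$$

This proves (16).

*Initial data.* The components of $(X,P)$ are commuting linear observables. Their covariance $\Sigma$ in $\Psi_G\otimes\bar g_0$ satisfies $\|\Sigma\|\le M^C\hbar$. After centering and multiplication by $\Sigma^{-1/2}$, they have the form required in Lemma 1, and their total occupation is at most $\langle\mathcal N\rangle$. We can therefore put $z$ on the same probability space as the process, so that

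$$\big\|(X,P)(0)-(q,\dot q)(0)-z_{\rm low}+z_g\big\|_2\le M^C\eta. \tag{17}$$

Here $z_g$ is a sample of the Wigner function of $g_0$, independent of $z$.

*The interacting ground state.* Suppose that $\dot q(0)=0$ and that $q_0=q(0)$ is the unique, nondegenerate global minimum of $V(\phi)-J\cdot\phi$. Take $m_{\rm in}^2=V''(q_0)$ and $\gamma<1/2$. The ground state of $H_J=H-J\cdot\int\phi$ is unique, hence translation invariant. We check (3) for it.

Write $V(a|b)=V(a)-V(b)-V'(b)(a-b)$. Reordering relative to $\Psi_G$ expresses $H_J-\langle H_J\rangle_G$ as the free Hamiltonian $H_{\rm in}$ plus the ordered integral of

$$V(q_0+\tilde\phi\,|\,q_0)-\tfrac12\tilde\phi\cdot m_{\rm in}^2\tilde\phi,\qquad \tilde\phi=\phi-q_0,$$

up to linear and quadratic terms with coefficients $O(\hbar\ell)$.

Apply Lemma 1 to all modes, writing $\tilde\phi=\xi+Z$, and put $\sigma_0^2=L^{-3}\langle H_{\rm in}\rangle+\mathbb E|Z|^4$. Since $V(q_0+Z|q_0)\ge c(|Z|^2+|Z|^4)$, the terms without $\xi$ are at least $c\sigma_0^2-C\hbar\ell\sigma_0$. The other terms are estimated by (13). The coefficient of $\xi$ is now at least quadratic in $Z$, apart from the reordering terms, and $\|Z^2\|_{4/3}\le C\sigma_0^{3/2}$. The variational principle gives

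$$c\sigma_0^2\le C(\hbar\Lambda+\hbar^{3/2}\Lambda^2)\sigma_0+C(\hbar\Lambda+\sqrt\hbar\,\ell^2)(\sigma_0^{3/2}+\sigma_0^2).$$

Thus $\sigma_0\le C\hbar\Lambda$. It follows that $L^{-3}\langle\mathcal N\rangle\le C\hbar\Lambda^2$ and $L^{-3}\langle H\rangle\le E_0+C\hbar\Lambda$. This is (3) with $\delta=\frac12-\gamma$.

**4.** We now compare $v$ with the solution of (5). All fields are extended periodically to $\mathbb R^3$.

*Bounds on $u$.* Take a smooth partition of unity with cells of unit size. Remove from $\Pi z$ the cells on which its $C^4$ norm exceeds $\sqrt\hbar\,\ell$. Each cell is removed with probability at most $Ce^{-c\ell^2}$, and a backward light cone meets $O(\ell^3)$ cells. So the solution at a given point changes with probability smaller than any power of $\hbar$. Until the end of the proof, $u$ has these modified data.

Put $c_1=2n+4$ and $\alpha(t)=\sqrt\hbar\,\ell^{c_1}e^{\mu t}$, up to the time $t_1=\ell/2\mu-O(\log\ell)$ at which $\alpha=\ell^{-c_1}$. For $t>t_1$ put $\alpha(t)=C(2+t-t_1)^{23}$. Then

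$$|\partial^j(u-q)|\le C\alpha(t) \tag{18}$$

everywhere, for space-time derivatives of order $j\le2$.

For $t\le t_1$, cut the perturbation off outside a ball of radius $C\ell$. Its norm $D(t)$ in $H^4\times H^3$ satisfies, by (2),

$$D(t)\le C\ell^{2n}\Big(\sqrt\hbar\,\ell^{5/2}e^{\mu t}+\int_0^te^{\mu(t-s)}D(s)^2ds\Big)$$

as long as $D\le1$. A continuity argument gives $D\le\alpha$. It also shows that $u-q$ differs from the linear solution by at most $C\ell^{2n}\alpha^2$.

For $t>t_1$ we use Jörgens' light-cone argument [15]. Put $R=2+t-t_1$, and let $\bar u(x')=u(t-|x'|,x+x')$ for $|x'|\le t-t_1$. The energy flux identity gives $\int(|\nabla\bar u|^2+|\bar u|^4)\le CR^3$. Hardy's inequality, with the bounded data at $t_1$ as boundary values, gives $\int|\bar u|^2/|x'|^2\le CR^3$. Kirchhoff's formula then yields

$$|u(t,x)|\le CR+C\int\frac{1+|\bar u|^3}{|x'|}\,dx'\le CR^3.$$

The $H^1\times L^2$ norm on the sections of the cone is $O(R^{3/2})$. In the local energy estimate each further derivative costs $CR(1+\|u\|_\infty^2)\le CR^7$. Three more derivatives give (18).

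The same argument started at $t=0$ bounds every moment of the unmodified solution by a power of $\ell$. The modification is therefore negligible in (6) and (7).

*Relative energy.* Let $w=v-u$ and $W=(w,\dot w)$. Put

$$e(u)=\tfrac12|\dot u|^2+\tfrac12|\nabla u|^2+V(u),\qquad \mathsf e=|\dot w|^2+|\nabla w|^2+|w|^2+|w|^4,$$

and define

$$\mathcal K=E_0-\mathbb E\big[e(u)+\dot u\cdot\dot w-\ddot u\cdot w\big],\qquad K=\max(\mathcal K,0)+\mathbb E|w|^2. \tag{19}$$

Differentiating, and using the equations for $u$, $\dot u$ and $v$, we find

$$\dot{\mathcal K}=\mathbb E\,\dot u\cdot\big[V'(v)-V'(u)-V''(u)w-r\big].$$

Hence

$$\dot K\le C(1+\alpha^2)\big(\mathbb E[|w|^2+|w|^3+|w||\dot w|]+\|r\|_1\big). \tag{20}$$

Conversely, (14) implies

$$\mathbb E\big[\tfrac12|P-\dot u|^2+\tfrac12|\nabla(Z-u)|^2+V(Z|u)\big]\le\mathcal K+C\epsilon+CN^{-1}\alpha\sigma.$$

The last term bounds $\mathbb E[\dot u\cdot(1-S)P-\ddot u\cdot(1-S)Z]$. We also have

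- $V(Z|u)\ge c|Z-u|^4-C(1+\alpha^2)|Z-u|^2$,
- $\|Z-u\|_2\le\|w\|_2+CN^{-1}\sigma$,
- $w=S(Z-u)-(1-S)u$, and similarly for $\dot w$.

Let $\mathcal E=\mathbb E[\mathsf e+|P-\dot u|^2+|\nabla(Z-u)|^2+|Z-u|^2+|Z-u|^4]$. These facts give

$$\mathcal E\le C(1+\alpha^2)(K+\epsilon+N^{-1}\alpha^2). \tag{21}$$

When $\alpha\le1$ we have $\sigma^2\le C(\mathcal E+\alpha^2)$, so the term $N^{-1}\sigma^2$ can be absorbed:

$$\mathcal E\le C(K+N^{-1}\alpha^2+M^C\eta),\qquad \sigma^2\le C(K+\alpha^2+M^C\eta). \tag{22}$$

*A local norm.* For a ball $B$ put $|W|_B=\|w\|_{L^2(B)}+\|\dot w\|_{H^{-1}(B)}$. Let $[W]=\mathbb E|W|_{B_1}$, where the average runs over the center of the unit ball $B_1$. Fix

$$\mu'=\mu(1+\theta/4),\qquad \beta=\mu(1+\theta/2).$$

By finite propagation speed, (2) and a covering by unit balls, $[\mathcal U(t,s)W]\le Ce^{\mu'(t-s)}[W]$.

We estimate sources in $L^{6/5}\subset H^{-1}$. Sobolev's inequality and $\|w^3\|_{L^{6/5}}\le\|w\|_{L^3}\|w\|_{L^4}^2$ bound the quadratic and cubic terms on $B_1$ by $C\int_{B_1}\mathsf e$. Since $r$ has frequencies at most $3N$, it equals its convolution with a Schwartz kernel at that scale, whence

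$$\mathbb E\|r\|_{L^{6/5}(B_1)}\le CN^{1/2}\|r\|_1.$$

For $s\le t\le t_1$, Duhamel's formula now gives

$$[W(t)-\mathcal U(t,s)W(s)]\le C\int_s^te^{\mu'(t-t')}\big(\mathbb E\,\mathsf e+\alpha[W]+N^{1/2}\|r\|_1\big)dt'. \tag{23}$$

*First stage, $t\le t_0$.* The estimates (20)–(23) also hold with $u$ replaced by $q$ and $\alpha=0$. In that case $K(0)\le M^C\eta$ by (17), and $\dot K\le C(K+M^C\eta)$. Since $e^{Ct_0}=M^C$, we get $\sigma^2\le M^C\eta$ throughout this stage.

To return to $u$, rewrite (19) as

$$\mathcal K=E_0-\mathbb Ee(v)+\mathbb E\big[\tfrac12|\dot w|^2+\tfrac12|\nabla w|^2+V(v|u)\big].$$

Changing the reference solution from $q$ to $u$ changes this by $O(\sigma^2+\alpha^2)$. So $K\le M^C\eta$ for $u$ as well.

By (17) and (23), the deviation of $(v,\dot v)$ from $(q,\dot q)$ at $t_0$ is $S\mathcal U(t_0,0)(z-z_g)$, up to $M^C\eta$ in the norm $[\cdot]$. The deviation of $(u,\dot u)$ is $\mathcal U(t_0,0)\Pi z$, up to $M^C\hbar$. These linear expressions differ by three terms:

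- $S\mathcal Uz_g$ is vacuum noise, by the choice of $g_{t_0}$, and has size $O(\sqrt\hbar N^2)$;
- $S\mathcal U(1-\Pi)z$ has size $O(\sqrt\hbar N^2e^{\mu_1t_0})$, by (4);
- $(1-S)\mathcal U\Pi z$ has size $O(\alpha(t_0)/N)$.

Since $N^3\le e^{(\mu-\mu_1)t_0}$, we conclude that $[W(t_0)]\le C\alpha(t_0)/N$.

*Second stage, $t_0\le t\le t_1$.* This is the main step. Put

$$\varrho(t)=N^{-1/2}\alpha(t_0)e^{\beta(t-t_0)},\qquad a=[W],\qquad b=\mathbb E\min\big(1,\|w\|^2_{L^2(B_1)}\big).$$

We shall show that $K\le C\varrho$. At $t_0$, both $K$ and $a$ are $O(\varrho)$. By (16) and (22),

$$\mathcal E\le C(K+\varrho),\qquad N^{1/2}\|r\|_1\le C(N^{-1/2}K+\varrho). \tag{24}$$

Let $\hat K,\hat a,\hat b$ be the suprema of $K/\varrho$, $a/\varrho$, $b/\varrho$ over this stage. They are finite for each $\hbar$.

For any $\epsilon'>0$, the expectation in (20) is at most $\epsilon'\,\mathbb E\,\mathsf e+C_{\epsilon'}b$. This follows from Young's inequality and from $p\le\epsilon'p^2+C_{\epsilon'}\min(1,p)$, applied to $p=\|w\|^2_{L^2(B_1)}$. Choosing $\epsilon'$ small gives $\dot K\le\mu K+C(b+\varrho)$. Together with (23), and since $\beta>\mu'$ and $\alpha(t_1)\to0$, this yields

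$$\hat K\le C(1+\hat b),\qquad \hat a\le C(1+\hat K). \tag{25}$$

To close these inequalities we need a bound on $\hat b$ with a small coefficient. We obtain it by waiting a fixed time $T\ge1$. Let $B$ be the ball of radius $T+3$ concentric with $B_1$, and put $e_B=\int_B\mathsf e$. We claim that, on every path and for every $\Gamma\ge1$,

$$\begin{aligned}\min\big(1,\|w(t+T)\|^2_{L^2(B_1)}\big)\le{}&Ce^{\mu'T}\big(|W(t)|_B+e_B(t)\big)\\&+\frac1\Gamma\int_t^{t+T}e_B+C_{T,\Gamma}\int_t^{t+T}\|r\|_{L^{6/5}(B)}.\end{aligned} \tag{26}$$

Here $C$ is independent of $T$ and $\Gamma$, and $\hbar$ is small depending on $T$.

Put $D=|W(t)|_B+e_B(t)$. We may assume $De^{\mu'T}\le c$, for a small constant $c$, and $\int e_B\le\Gamma$, since otherwise (26) is trivial. Let $u+\bar w$ be the exact classical solution whose perturbation $\bar W$ at time $t$ is $W(t)$, cut off between the radii $T+2$ and $T+3$.

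We estimate $\bar W(t+s)$ in $H^1\times L^2$. The momenta with $\mu_k>\mu/3$ form a bounded set, on which this norm is equivalent to the $L^2\times H^{-1}$ norm. So the linear evolution is bounded by

$$Ce^{\mu's}D+C(e^{\mu's}D)^{1/2}.$$

Suppose that $\|\bar W(t+s)\|^2\le C_*De^{\mu's}$ up to some time. Then the nonlinear terms in Duhamel's formula contribute at most $CC_*De^{\mu's}$. The term $(V''(u)-V''(q))\bar w$ contributes at most $C_T\alpha(t_1)(C_*D)^{1/2}$. For $C_*$ large, then $c$ small, then $\hbar$ small, the supposed bound is strictly improved. It therefore holds for all $s\le T$.

The difference $h=w-\bar w$ has zero data on the ball of radius $T+2$, and

$$|\ddot h-\Delta h+h|\le|r|+C(1+|w|^2+|\bar w|^2)|h|.$$

The coefficient of $|h|$ has $L^3(B)$ norm at most $C_T(1+e_B)$. The $L^2\times H^{-1}$ energy estimate in the backward cone of $B_1$, followed by Gronwall's inequality, gives

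$$\|h(t+T)\|_{L^2(B_1)}\le e^{C_T(1+\Gamma)}\int_t^{t+T}\|r\|_{L^{6/5}(B)}.$$

Since $\min(1,(p+p')^2)\le2p^2+2p'$ for $p,p'\ge0$, this proves (26).

Now average (26), use (24), and divide by $\varrho(t+T)$. On the initial interval $[t_0,t_0+T]$, use instead $b\le CK$ and Gronwall's inequality. The result is

$$\hat b\le C_{T,\Gamma}+CT^3e^{-(\beta-\mu')T}(\hat a+\hat K)+\Big(\frac{CT^3}{\Gamma}+\frac{C_{T,\Gamma}}{N^{1/2}}\Big)\hat K. \tag{27}$$

Choose $T$ large, then $\Gamma$ large, then $\hbar$ small. By (25), the right side is at most $C+\frac12\hat b$. Thus $\hat b$ and $\hat K$ are bounded, and

$$K\le C\varrho(t_1)\le CN^{-1/2}e^{\theta\ell/4}=CN^{-1/4}.$$

*Third stage, $t\ge t_1$.* Since $\sigma\le C$, both $\epsilon$ and $\|r\|_1$ are $O(1/N)$. Equations (20) and (21) give

$$\dot K\le C\alpha^4(K+\alpha^2/N).$$

Over the remaining interval, $\int\alpha^4dt=O(\ell^{93/100})=o(\ell)$. The amplification is therefore smaller than any power of $N$. Combining the three stages,

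$$\mathcal E\le N^{-1/5} \tag{28}$$

on the whole time interval of the theorem.

*End of the proof.* By (28), $\|Z-u\|_4\le N^{-1/20}$, and both fields are bounded in $\|\cdot\|_4$. Together with $\langle:\!F\!:\rangle=\mathbb EF(Z)+O(\epsilon)$ and translation invariance, this proves (6).

For (7), translation invariance bounds the second moments of $\phi(f)$ and $\pi(f)$ by

$$C\hbar\|f\|_{H^1}^2+C\sup_k|\hat f(k)|^2\,L^{-3}\langle H_0\rangle.$$

Replacing $f,f'$ by $Sf,Sf'$ therefore changes the quantum expectation by $O(1/N)$. The new expectation is the characteristic function of $(v,\dot v)$, up to the measurement factor $1+O(M^C\hbar)$. Averaging over translations and using (28) replaces $v$ by $u$. The theorem follows with $\kappa=\theta/20$. ∎

**5.** We return to the model of [2], with $m\ge0$, $q(0)=q_0>0$, $\dot q(0)=0$ and $m_{\rm in}^2=m^2+3q_0^2$. The mode equation is a Lamé equation with a single unstable band [16],

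$$3m^2+\tfrac32q_0^2<k^2<m^2+\sqrt{4m^4+6m^2q_0^2+3q_0^4}.$$

Hill's discriminant is an entire function of $k^2$ of order $1/2$ with real zeros [17]. The logarithm of its modulus thus has a negative second derivative in the band. Hence $\mu_k$ has a unique maximum, near which

$$\mu_k=\mu-\tfrac12\mu''(|k|-k_*)^2+\dots,\qquad \mu''>0.$$

The Floquet solutions inside the band are $f_+^k(t)$ and $f_+^k(-t)$. Neither is even or odd, so we may normalize $f_+^k(0)=1$, and then $\dot f_+^k(0)\ne0$. Let $I$ be a closed interval inside the band with $k_*$ in its interior. Let $\Pi_k$ be the projection on the growing solution for $|k|\in I$, and zero otherwise. Then (4) holds, and the initial perturbation in (5) is

$$L^{-3/2}\sum_{|k|\in I}c_ke^{ikx}(f_+^k,\dot f_+^k)(0),\qquad E|c_k|^2=\hbar s_k,$$

where

$$s_k=\frac1{8\Omega_k}\Big(1+\frac{\Omega_k^2}{\dot f_+^k(0)^2}\Big),\qquad \Omega_k^2=k^2+m_{\rm in}^2.$$

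This is the Gaussian ensemble of [2], imposed at $t=0$ and kept away from the band edges. The next result gives a precise form to its prescription at $t\to-\infty$.

Let $\mathsf b$ be Berry's random wave [18], the real Gaussian field with covariance $\sin(k_*|x|)/(k_*|x|)$. For $A>0$ let $U_A=q+w$, where $W=(w,\dot w)$ solves

$$W(s)=G(s)-\int_{-\infty}^s\mathcal U(s,s')\,(0,\,3qw^2+w^3)\,ds',\qquad G=A\,\mathsf b\,(f_+^{k_*},\dot f_+^{k_*}). \tag{29}$$

**Corollary.** *Almost surely, (29) has a unique solution that is $O(e^{2\mu s/3})$ in energy norm on every backward light cone. Let $\hbar\to0$ with $L\ge\ell$, and let $t$ run through multiples of the period such that*

$$\frac{\hbar\,s_{k_*}k_*^2\,e^{2\mu t}}{2\pi^{3/2}\sqrt{\mu''t}}\to A^2. \tag{30}$$

*For each fixed $s$, the quantum expectations at time $t+s$ in (7), and in (6) with $\deg F\le3$, converge to those of $U_A(s)$.*

Condition (30) means $t=(\ell+\frac12\log\ell)/2\mu+O(1)$.

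*Proof.* The theorem allows any $I$, so choose it with $\mu_k\ge3\mu/4$ throughout. Let $G_\hbar(s)$ be the linear solution at time $t+s$. By Laplace's method and (30), its covariance converges to that of $G$. The sums over $k$ become integrals because the peak has width $\ell^{-1/2}\gg1/L$.

For $s\le0$, each derivative of $G_\hbar$ has variance at most $Ce^{3\mu s/2}$. Sobolev embedding then gives tightness, and hence convergence in law, in the norm

$$\sup_{s\le0}e^{-2\mu s/3}\|W(s)\|_{H^1\times L^2(B_{R-s})}$$

for every $R\ge1$.

On this cone the propagator grows at most as $Ce^{7\mu(s-s')/6}$. On a bounded set of the norm, the source in (29) is $O(e^{4\mu s'/3})$ in $L^2$. So the integral is $O(e^{4\mu s/3})$, and (29) is a contraction for sufficiently negative $s$. Its fixed point depends continuously on $G$ and on the lower limit of integration, including the value $-\infty$.

The field $u(t+s)-q(s)$ solves the same equation with $G_\hbar$ and lower limit $-t$. It therefore converges in law. Global well-posedness of the defocusing cubic equation in the energy space, with finite propagation speed, extends the convergence to every $s$. The uniform bound on $\|u\|_4$ gives convergence of moments of degree at most three. ∎

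Iterating (29) generates tree diagrams like those of [2]. The fixed point defines the solution without assuming that their Gaussian averages can be summed.

The damping at this stage is of order one. At a multiple of the period, energy conservation gives

$$V'(q_0)\,(q_0-Eu)=E\big[\tfrac12\dot u^2+\tfrac12|\nabla u|^2+V(u|q_0)\big]+O(\hbar).$$

Here $V(u|q_0)\ge0$, and $U_A$ is inhomogeneous because $U_A-q=A\,\mathsf bf_+^{k_*}+O(e^{4\mu s/3})$ as $s\to-\infty$. By Fatou's lemma and (6), $q_0-\langle\phi\rangle_t$ stays above a positive constant as $\lambda\to0$ along (30).

Equation (7) also makes the decoherence statement of [2] quantitative. A coherent state centered at $(u,\dot u)$ has characteristic function $e^{iu(f)+i\dot u(f')}$, up to $O(\hbar)$ in the mean. Thus the true pure state and the mixture $E\,|u,\dot u\rangle\langle u,\dot u|$ agree on every fixed local Weyl observable to order $\hbar^\kappa$, also after saturation. This is a statement about those observables, not about the trace distance between the two states.

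**6.** We have proved the equivalence between quantum preheating and classical evolution with random data in 3+1 dimensions, without expanding in the coupling. It holds uniformly in the volume, with a diverging cutoff, and past the point where the diagrammatic argument stops. Only the most unstable modes need to be populated, so the classical problem has no ultraviolet divergence.

The theorem concerns equal-time observables in flat space. The cutoff is tied to the coupling by $\gamma<5/8$, and we have verified the hypotheses for the interacting ground state only when $\gamma<1/2$. We do not claim that these exponents, or $\kappa$ and $1/100$, are optimal. The much longer period of turbulence and thermalization remains outside the proof.

**References**

[1] L. Kofman, A. Linde and A. Starobinsky, Phys. Rev. Lett. 73, 3195 (1994).

[2] D. T. Son, *Classical Preheating and Decoherence*, UW/PT-96-01, hep-ph/9601377.

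[3] S. Khlebnikov and I. Tkachev, Phys. Rev. Lett. 77, 219 (1996); D. Polarski and A. Starobinsky, Class. Quantum Grav. 13, 377 (1996); T. Prokopec and T. Roos, Phys. Rev. D 55, 3768 (1997).

[4] G. Aarts and J. Berges, hep-ph/0107129; A. Tranberg and G. Ungersbäck, arXiv:2312.08167.

[5] T. Epelbaum, F. Gelis and B. Wu, arXiv:1402.0115; J. Berges, K. Boguslavski, S. Schlichting and R. Venugopalan, arXiv:1312.5216.

[6] K. Hepp, Commun. Math. Phys. 35, 265 (1974); M. Donald, Commun. Math. Phys. 79, 153 (1981); Z. Ammari and M. Zerzeri, arXiv:1210.5441.

[7] Z. Ammari, J. Malartre and M. Zerzeri, arXiv:2603.06026.

[8] S. De Bièvre and D. Robert, Int. Math. Res. Not. 2003, 667; R. Schubert, R. Vallejos and F. Toscano, arXiv:1112.4056; R. Taboada, arXiv:2602.22834.

[9] R. Skodje, H. Rohrs and J. VanBuskirk, Phys. Rev. A 40, 2894 (1989).

[10] N. Barashkov and M. Gubinelli, Duke Math. J. 169, 3339 (2020).

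[11] C. Dafermos, Arch. Ration. Mech. Anal. 70, 167 (1979); M. Struwe, Commun. Pure Appl. Math. 52, 1179 (1999).

[12] F. Golse and T. Paul, Arch. Ration. Mech. Anal. 223, 57 (2017).

[13] M. Talagrand, Geom. Funct. Anal. 6, 587 (1996); L. Gross, Amer. J. Math. 97, 1061 (1975).

[14] L. Ambrosio and G. Crippa, Proc. Roy. Soc. Edinburgh A 144, 1191 (2014).

[15] K. Jörgens, Math. Z. 77, 295 (1961).

[16] D. Boyanovsky, H. de Vega, R. Holman and J. Salgado, Phys. Rev. D 54, 7570 (1996); P. Greene, L. Kofman, A. Linde and A. Starobinsky, hep-ph/9705347.

[17] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[18] M. V. Berry, J. Phys. A 10, 2083 (1977).
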